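\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of a reverse entropy power inequality for log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ball, Nayar and Tkocz showed that the exponential of the entropy of the projections of a symmetric log-concave random vector, raised to the power $1/5$, satisfies the triangle inequality. We give a short one-dimensional proof. It improves the exponent to $1/2$ and uses neither symmetry nor joint log-concavity.
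\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{entropy} of a real random variable $X$ with density $f$ is
\[
\Ent(X) = -\int_\R f\ln f = -\E\ln f(X).
\]
It does not change under translations, and $\Ent(bX)=\Ent(X)+\ln|b|$ for $b\neq0$. A random variable or vector is \emph{log-concave} if it has a density whose logarithm is concave, the value $-\infty$ being allowed. Such a density is bounded and decays exponentially, so the entropy is finite. By Pr\'ekopa's theorem \cite{P}, if $X$ is a log-concave vector in $\R^n$ and $v\neq0$, then $\scal{v}{X}$ is log-concave.

The entropy power inequality of Shannon and Stam \cite{Sh,St} bounds the entropy of a sum of independent variables from below. Upper bounds require further assumptions, and log-concavity is a natural one. For independent log-concave vectors placed in suitable positions, Bobkov and Madiman \cite{BM} reversed the inequality up to a constant; for recent sharp bounds with independent summands see \cite{FL,HZZZ}. For dependent summands, Cover and Zhang \cite{CZ} proved that $\Ent(X+Y)\leq\Ent(2X)$ whenever $X$ and $Y$ have the same log-concave law.

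Ball, Nayar and Tkocz \cite{BNT} considered different marginals. Their main theorem states that
\begin{equation}\label{eq:kappa}
e^{\kappa\Ent(X+Y)} \leq e^{\kappa\Ent(X)}+e^{\kappa\Ent(Y)}
\end{equation}
holds with $\kappa=1/5$ for every symmetric log-concave vector $(X,Y)$ in $\R^2$, and they conjectured that $\kappa=1$ is admissible. Their proof differentiates the entropy of $\theta X+(1-\theta)Y$ in $\theta$. The derivative is controlled by pointwise estimates on the joint density, a Gr\"unbaum-type lemma and Ball's extension \cite{Ba} of Busemann's theorem. Madiman, Melbourne and Xu \cite[Section 3.3.3]{MMX} extended the theorem to R\'enyi entropies, and Li \cite{Li} proved the R\'enyi analogue of the conjecture for the orders $0$ and $2$. We are not aware of an earlier improvement of the exponent $1/5$ in \eqref{eq:kappa}.

In this note we prove \eqref{eq:kappa} with $\kappa=1/2$ without looking at the joint density at all. Like Cover and Zhang, and like \cite[Section 3.2]{BNT} in the case of proportional marginals, we bound the entropy of the sum by means of a test density. We build it by adding level sets, an operation familiar from the classical proof of the one-dimensional Pr\'ekopa--Leindler inequality (see \cite{G}) and studied for its own sake by Milman and Rotem \cite{MR}. The new step is to apply this operation to suitable powers of the two marginal densities. Section \ref{sec:results} contains the statements and Section \ref{sec:proofs} the proofs.

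\section{Main results}\label{sec:results}

For a log-concave random vector $X$ in $\R^n$ put $N_X(v)=e^{\Ent(\scal{v}{X})}$ for $v\neq0$, and $N_X(0)=0$. Theorem 1 of \cite{BNT} is the case of symmetric $X$ and $\kappa=1/5$ of the following result.

\begin{theorem}\label{thm:norm}
Let $X$ be a log-concave random vector in $\R^n$ and let $0<\kappa\leq1/2$. Then
\[
N_X(u+v)^\kappa\leq N_X(u)^\kappa+N_X(v)^\kappa, \qquad u,v\in\R^n.
\]
In particular, \eqref{eq:kappa} holds for every log-concave vector $(X,Y)$ in $\R^2$.
\end{theorem}

\begin{remark}
Let $(X,Y)$ be log-concave with $\Ent(X)=\Ent(Y)$ and let $0<\theta<1$. Applying \eqref{eq:kappa} to $(\theta X,(1-\theta)Y)$ gives the linearised form \cite[Theorem 2]{BNT}, now for all $0<\kappa\leq1/2$:
\[
\Ent(\theta X+(1-\theta)Y)\leq\Ent(X)+\frac1\kappa\ln\left(\theta^\kappa+(1-\theta)^\kappa\right).
\]
\end{remark}

We derive Theorem \ref{thm:norm} from a statement in which the dependence between the summands is arbitrary.

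\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be log-concave real random variables on a common probability space, and suppose that $X+Y$ has a density. Then
\[
e^{\Ent(X+Y)/2}\leq e^{\Ent(X)/2}+e^{\Ent(Y)/2}.
\]
\end{theorem}

We do not settle the conjecture that $\kappa=1$ is admissible for symmetric log-concave $(X,Y)$. The next proposition, which is not needed for the theorems, shows that log-concavity of the marginals alone cannot settle it.

\begin{proposition}\label{prop:examples}
Under the assumptions of Theorem \ref{thm:main}, inequality \eqref{eq:kappa} can fail for every $\kappa>\ln2$. For $\kappa=1$ it can fail even if the vector $(X,Y)$ is symmetric.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Theorem \ref{thm:main} implies Theorem \ref{thm:norm}}

There is nothing to prove if one of $u$, $v$, $u+v$ is zero. Otherwise $\scal{u}{X}$, $\scal{v}{X}$ and their sum have log-concave densities, so Theorem \ref{thm:main} gives the case $\kappa=1/2$. For smaller $\kappa$, raise both sides to the power $2\kappa$ and use $(a+b)^{2\kappa}\leq a^{2\kappa}+b^{2\kappa}$.

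\subsection{Proof of Theorem \ref{thm:main}}

Call $F\colon\R\to[0,1]$ a \emph{test function} if it is log-concave, integrable and has maximum $1$. The first lemma combines test functions for $X$ and $Y$ into a bound for $X+Y$.

\begin{lemma}\label{lm:sum}
Let $F,G$ be test functions such that $A=-\E\ln F(X)$ and $B=-\E\ln G(Y)$ are finite. If $X+Y$ has a density, then
\[
e^{\Ent(X+Y)}\leq e^{A+B}\left(\int F+\int G\right).
\]
\end{lemma}

\begin{proof}
Define
\[
H(z)=\sup_{x+y=z}\min\{F(x),G(y)\}.
\]
For $0<s<1$ the sets $\{F>s\}$ and $\{G>s\}$ are nonempty bounded intervals, and $\{H>s\}$ is their Minkowski sum. Lengths of intervals add, so integration over $s$ gives
\[
\int H=\int F+\int G.
\]
Since $F,G\leq1$, we also have $1\geq H(X+Y)\geq F(X)G(Y)$, whence
\[
0\leq-\E\ln H(X+Y)\leq A+B.
\]
Finally, if $h$ is the density of $X+Y$, Jensen's inequality yields
\[
\Ent(X+Y)+\E\ln H(X+Y)=\E\ln\frac{H(X+Y)}{h(X+Y)}\leq\ln\int H.
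\]
(This also shows that $\Ent(X+Y)$ exists in $[-\infty,\infty)$.) The three relations together give the claim.
\end{proof}

The second lemma provides the test functions. They are powers of the density.

\begin{lemma}\label{lm:power}
Let $X$ be a log-concave random variable and let $0<\lambda<1$. There is a test function $F$ for which $A=-\E\ln F(X)$ satisfies
\[
A\leq\lambda \qquad\text{and}\qquad e^{A}\int F\leq\frac{e^{\lambda-1}}{\lambda}\,e^{\Ent(X)}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the upper semicontinuous version of the density of $X$. After a translation we may assume that its maximum is attained at $0$. Thus $f=f(0)e^{-\vp}$, where $\vp\colon\R\to[0,\infty]$ is convex and $\vp(0)=0$. Put
\[
\alpha=\E\vp(X)=\Ent(X)+\ln f(0),\qquad m=\max\{\alpha,\lambda\},\qquad F=e^{-\lambda\vp/m}.
\]
Then
\[
A=\frac{\lambda\alpha}{m}=\min\{\alpha,\lambda\}=\alpha+\lambda-m,
\]
and in particular $A\leq\lambda$. As $\lambda/m\leq1$, convexity gives $\vp(\lambda x/m)\leq\lambda\vp(x)/m$, so
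\[
\int F\leq\int e^{-\vp(\lambda x/m)}\,\dd x=\frac{m}{\lambda f(0)}=\frac m\lambda\,e^{\Ent(X)-\alpha}.
\]
Hence $F$ is a test function and
\[
e^A\int F\leq me^{-m}\,\frac{e^{\lambda}}{\lambda}\,e^{\Ent(X)}.
\]
It remains to recall that $me^{-m}\leq e^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda,\mu>0$ with $\lambda+\mu=1$. Take $F$, $A$ from Lemma \ref{lm:power} applied to $X$ and $\lambda$, and take $G$, $B$ from the same lemma applied to $Y$ and $\mu$. By Lemma \ref{lm:sum},
\begin{align*}
e^{\Ent(X+Y)}&\leq e^B\left(e^A\int F\right)+e^A\left(e^B\int G\right)\\
&\leq e^{\mu}\,\frac{e^{\lambda-1}}{\lambda}\,e^{\Ent(X)}+e^{\lambda}\,\frac{e^{\mu-1}}{\mu}\,e^{\Ent(Y)}
=\frac{e^{\Ent(X)}}{\lambda}+\frac{e^{\Ent(Y)}}{\mu}.
\end{align*}
Choose $\lambda$ and $\mu$ proportional to $e^{\Ent(X)/2}$ and $e^{\Ent(Y)/2}$. The right hand side is then $\left(e^{\Ent(X)/2}+e^{\Ent(Y)/2}\right)^2$.
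\end{proof}

\subsection{Proof of Proposition \ref{prop:examples}}

Let $U$ be uniform on $(0,1)$. If $Q$ is smooth on $(0,1)$ and $Q'>0$, a change of variables gives $\Ent(Q(U))=\E\ln Q'(U)$.

First take $X=\ln U$ and $Y=-\ln(1-U)$. Up to sign both are standard exponential, so they are log-concave with entropy $1$. Their sum $L=\ln\frac{U}{1-U}$ has entropy $\E W=2$, where $W=-\ln\big(U(1-U)\big)$. Thus \eqref{eq:kappa} reads $e^{2\kappa}\leq2e^\kappa$, that is, $\kappa\leq\ln2$.

Next take $X=U-1/2$ and $Y=L$, which has the log-concave density $e^y/(1+e^y)^2$. Replacing $U$ by $1-U$ shows that $(X,Y)$ is symmetric. We have $\Ent(X)=0$ and $\Ent(Y)=\E W$. Since $t\mapsto\ln(1+e^t)$ is strictly convex and $W$ is not constant,
\[
\Ent(X+Y)=\E\ln\left(1+e^{W}\right)>\ln\left(1+e^{\E W}\right)=\ln\left(e^{\Ent(X)}+e^{\Ent(Y)}\right).
\]
So \eqref{eq:kappa} fails for $\kappa=1$. \qed

\end{document}
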